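\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.5cm,right=2.5cm,bottom=2cm,top=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{main*}{Main Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Multiple tilings in 3D by differences and averages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Multiple tilings go back to Furtw\"angler's work of 1936 on lattice arrangements of cubes \cite{Fur}. Much later, Bolle \cite{Bolle} determined which convex polygons tile the plane multiply with a given lattice. When no lattice is given, one may ask whether the shape of the tile forces lattices to appear among the translation vectors.

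Let $P\subset\R^d$ be a convex polytope with nonempty interior, let $\Lambda\subset\R^d$ be a discrete multiset, and let $k$ be a positive integer. Throughout the paper, $f(x)$ denotes the multiplicity of the point $x$ in $\Lambda$. We say that $P$ {\bf $k$-tiles} $\R^d$ with $\Lambda$ if
\begin{equation}\label{eq:tiling}
\sum_{\lambda\in\R^d} f(\lambda)\,\one_{P+\lambda}(x)=k\qquad\text{for almost every }x\in\R^d.
\end{equation}
The multiset $\Lambda$ is {\bf quasi-periodic} if it is a finite union of translated lattices. All our lattices have full rank, and unions count multiplicity, so this means that $f$ is a finite sum of indicator functions of translated lattices. In the plane the question has the following answer.

\begin{theorem*}[Kolountzakis, 2000 \cite{Kol}]
If a centrally symmetric convex polygon other than a parallelogram $k$-tiles $\R^2$ with $\Lambda$, then $\Lambda$ is quasi-periodic.
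\end{theorem*}

Liu \cite{Liu} later deduced from this that $\Lambda$ is even periodic.

A {\bf zonotope} is a translate of a Minkowski sum $[0,v_1]+\dots+[0,v_N]$ of line segments, and the nonzero vectors $v_i$ are its {\bf generators}. A zonotope in $\R^3$ is {\bf two-flat} if its generators lie in the union of two planes through the origin. Zonotopes enter through a necessary condition on the shape of the tile.

\begin{theorem*}[Gravin, Robins, Shiryaev, 2012 \cite{GRS}]
A convex polytope that $k$-tiles $\R^d$ is centrally symmetric and has centrally symmetric facets.
\end{theorem*}

A polytope whose two-dimensional faces are centrally symmetric is a zonotope (see \cite[\S7.3]{Ziegler}), so every $k$-tiler of $\R^3$ is a zonotope. Starting from this fact, Gravin, Kolountzakis, Robins and Shiryaev proved the theorem that is our subject.

\begin{main*}[\cite{GKRS}]
Let $P$ be a convex polytope that $k$-tiles $\R^3$ with a discrete multiset $\Lambda$. If $P$ is not a two-flat zonotope, then $\Lambda$ is a finite union of translated lattices.
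\end{main*}

They also showed that the conclusion fails for every rational two-flat zonotope.

Their proof, the only one we know of, is Fourier-analytic. It confines the support of the Fourier transform of $\sum_{\lambda\in\Lambda}\delta_\lambda$ to an intersection of families of planes, and shows by a case analysis on the faces of $P$ that this intersection is discrete. It then invokes a theorem of \cite{Kol}, which in turn rests on Cohen's idempotent theorem \cite{Cohen}, in a form due to Meyer \cite{Meyer}, and on a description of the discrete sets in the coset ring of $\R^d$.

Here we give a short elementary proof. It uses no Fourier transform, distributions or idempotent theorem, and a single chain of faces of a cone replaces the case analysis. The only result on tilings that we quote is the one that $P$ is a zonotope. From that point on the dimension plays no role, so we work in $\R^d$.

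Several of the ideas have earlier sources. The cancellation of opposite faces in \S\ref{sec:faces} underlies \cite{Kol}, \cite{GRS} and \cite{GKRS}, and the transversality property of \S\ref{sec:equations} is the counterpart for difference operators of the intersection property of \cite{GKRS}. Splitting a solution of a difference equation into periodic parts by averaging is due to Laczkovich and R\'ev\'esz \cite{LR} and Gajda \cite{Gajda}; see the survey \cite{FR}. Related decompositions were used in $\Z^d$ by Kari and Szabados \cite{KS} and by Greenfeld and Tao \cite{GT}. The results closest to our \S\S\ref{sec:averages}--\ref{sec:integers} are those of Kari \cite{Kari} and of Herva and Kari \cite{HK}, where a suitable annihilating operator for every direction forces periodicity. They concern $\Z^d$ and Delone sets of finite local complexity, an assumption that is not available here. Our contribution is the cone argument, together with the observation that averaging in a local $\ell^1$ norm, followed by one limit along an arithmetic progression, does the work of the idempotent theorem.

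Each step has its own section. In \S\ref{sec:faces} we pass from a tile to one of its faces. Repeating this, we find in \S\ref{sec:equations} difference equations for $f$ whose steps avoid any prescribed hyperplane. These equations split $f$ into periodic functions in \S\ref{sec:averages}. In \S\ref{sec:integers} we show that the summands can be taken to have nonnegative integer values, and we prove the Main Theorem.

\section{Preliminaries}\label{sec:prelim}

For $g\colon\R^d\to\R$ and $\tau\in\R^d$ put
\[
\Delta_\tau g(x)=g(x)-g(x-\tau).
\]
A {\bf difference operator} is a finite product of operators $\Delta_\tau$. Difference operators commute with one another, with translations and with pointwise limits. The vector $\tau$ is a {\bf period} of $g$ if $\Delta_\tau g=0$. We call $g$ {\bf periodic} if its periods span $\R^d$, that is, if it has a lattice of periods.

\begin{definition}[Bounded density]
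Let $B(x)$ be the unit ball centered at $x$. A function $g\colon\R^d\to\R$ has {\bf bounded density} if
\[
\|g\|:=\sup_{x\in\R^d}\ \sum_{y\in B(x)}|g(y)|<\infty .
\]
\end{definition}

This is a translation-invariant norm. A function of bounded density is bounded, is absolutely summable over every bounded set, and has countable support $\supp g=\{x: g(x)\ne0\}$.

The function $f$ in \eqref{eq:tiling} has bounded density. Indeed, the tiles $P+\lambda$ with $\lambda\in B(x)$ lie in $P+B(x)$, so $\|f\|\vol P\le k\vol(P+B(0))$. As $f$ takes integer values, its support is locally finite.

\section{From a tile to its faces}\label{sec:faces}

\begin{definition}[Tiling along a subspace]
Let $E\subseteq\R^d$ be a linear subspace, $Q\subseteq E$ a convex polytope, and $g\colon\R^d\to\R$ a function with locally finite support. The pair $(Q,g)$ {\bf tiles along $E$} at level $c$ if
\[
\sum_{\lambda\in\R^d} g(\lambda)\,\one_{Q+\lambda}=c
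\]
almost everywhere on each translate of $E$, with respect to Lebesgue measure on that translate. For $E=Q=\{0\}$ this says that $g$ is identically $c$.
\end{definition}

\begin{lemma}\label{lm:faces}
Let $Q\subseteq E$ with $\dim Q=\dim E$, let $0\neq u\in E$, and put $E'=E\cap u^\perp$. Suppose that the faces of $Q$ on which $\inner{u}{\cdot}$ is smallest and largest are $F\subseteq E'$ and $F+\tau$, respectively. If $(Q,g)$ tiles along $E$, then $(F,\Delta_\tau g)$ tiles along $E'$ at level $0$.
\end{lemma}

\begin{proof}
Fix a translate $A'$ of $E'$, and let $A$ be the translate of $E$ containing it. Only the polytopes $Q+\lambda$ with $\lambda\in A\cap\supp g$ contribute to the sum on $A$, and they form a locally finite family. Their facets span countably many affine hyperplanes of $A$. Almost every $x\in A'$ lies on none of these hyperplanes, except possibly $A'$ itself.

Fix such an $x$. A sufficiently small ball of $A$ about $x$ meets each of our polytopes in the empty set, in the whole ball, or in one of the two half-balls bounded by $A'$. The half-ball into which $u$ points occurs exactly when $x\in F+\lambda$, and the other one exactly when $x\in F+\tau+\lambda$. The sum $\sum g(\lambda)\one_{Q+\lambda}$ has the same constant value on the two open half-balls. Subtracting one value from the other gives
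\[
0=\sum_\lambda g(\lambda)\bigl(\one_{F+\lambda}(x)-\one_{F+\tau+\lambda}(x)\bigr)
 =\sum_\lambda \Delta_\tau g(\lambda)\,\one_{F+\lambda}(x).\qedhere
\]
\end{proof}

\section{Difference equations that avoid a given hyperplane}\label{sec:equations}

From now on all hyperplanes pass through the origin.

\begin{definition}[Transversality property]
A function $g\colon\R^d\to\R$ has the {\bf transversality property} if for every hyperplane $H$ there are vectors $\tau_1,\dots,\tau_d\notin H$ such that
$\Delta_{\tau_1}\cdots\Delta_{\tau_d}\,g=0$.
\end{definition}

\begin{theorem}\label{th:transversal}
Suppose that a zonotope $P$ $k$-tiles $\R^d$ with $\Lambda$, and that its generators do not lie in the union of two hyperplanes. Then $f$ has the transversality property.
\end{theorem}

\begin{proof}
Fix $H=\xi^\perp$. The generators outside $H$ span $\R^d$, since otherwise they would lie in a second hyperplane. Changing the sign of a generator only translates $P$, so we may assume that $\inner{\xi}{v}>0$ for every generator $v\notin H$. These generators then generate a pointed $d$-dimensional polyhedral cone $C$. Choose a chain of faces
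\[
\{0\}=C_0\subset C_1\subset\dots\subset C_d=C,\qquad \dim C_j=j.
\]
Let $E_j$ be the span of $C_j$, and let $u_j\in E_j$ be an inner normal to the facet $C_{j-1}$ of $C_j$, so that $E_{j-1}=E_j\cap u_j^\perp$. Let $V_j$ be the list of all generators of $P$ that lie in $E_j\setminus E_{j-1}$.

A face of $C$ is generated by those generators of $C$ that it contains, so $V_j$ has a member outside $H$. Every such member $v$ lies in $C\cap E_j=C_j$ and hence satisfies $\inner{u_j}{v}>0$. The signs of the generators in $H$ are still free, and we choose them so that $\inner{u_j}{v}>0$ for all $j$ and all $v\in V_j$. Put
\[
\tau_j=\sum_{v\in V_j}v,\qquad P_0=\{0\},\qquad P_j=P_{j-1}+\sum_{v\in V_j}[0,v].
\]
Every $v\in V_j$ has $\inner{\xi}{v}\ge0$, and at least one has $\inner{\xi}{v}>0$. Hence $\tau_j\notin H$.

The zonotope $P_j$ spans $E_j$, and its faces on which $\inner{u_j}{\cdot}$ is smallest and largest are $P_{j-1}$ and $P_{j-1}+\tau_j$. Since $P_d$ is a translate of $P$, the pair $(P_d,f)$ tiles along $E_d=\R^d$. Applying Lemma~\ref{lm:faces} for $j=d,d-1,\dots,1$, we find that $(\{0\},\Delta_{\tau_1}\cdots\Delta_{\tau_d}f)$ tiles along $\{0\}$ at level $0$. This is the required equation.
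\end{proof}

\begin{remark}
For $d=3$, the vector $\tau_1$ is an edge of a facet, $\tau_2$ carries this edge to the opposite edge of the facet, and $\tau_3$ carries the facet to the opposite facet. These three vectors describe a $4$-legged frame in the sense of \cite{GKRS}.
\end{remark}

\section{The transversality property splits $f$ into periodic functions}\label{sec:averages}

The next lemma is the averaging argument of \cite{LR,Gajda}. We record in addition that the summands inherit every difference equation.

\begin{lemma}\label{lm:split}
Let $g$ have bounded density and satisfy $\Delta_{\tau_1}\cdots\Delta_{\tau_n}g=0$. Then $g=g_1+\dots+g_n$, where each $g_j$ has bounded density, has the period $\tau_j$, and is annihilated by every difference operator that annihilates $g$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. The averages
\[
h_N(x)=\frac1N\sum_{m=0}^{N-1}g(x-m\tau_n)
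\]
satisfy $\|h_N\|\le\|g\|$ and vanish outside the countable set $\supp g+\Z\tau_n$. By the diagonal argument, a subsequence converges pointwise to a function $h$, and $\|h\|\le\|g\|$ by Fatou's lemma. Since
\[
\Delta_{\tau_n}h_N(x)=\frac{g(x)-g(x-N\tau_n)}{N}\longrightarrow0,
\]
the function $h$ has the period $\tau_n$.

Let $D$ be a difference operator such that $Dg$ has the period $\tau_n$. Then $Dh_N=Dg$ for all $N$, so $Dh=Dg$. In particular, every $D$ that annihilates $g$ also annihilates $h$ and $g-h$. Taking instead $D=\Delta_{\tau_1}\cdots\Delta_{\tau_{n-1}}$, we get $D(g-h)=0$. Now put $g_n=h$ and apply the induction hypothesis to $g-h$.
\end{proof}

\begin{corollary}\label{cor:periodic}
A function of bounded density with the transversality property is a finite sum of periodic functions of bounded density.
\end{corollary}

\begin{proof}
If such a function $g$ is not periodic, its periods lie in some hyperplane $H$. Choose $\tau_1,\dots,\tau_d\notin H$ with $\Delta_{\tau_1}\cdots\Delta_{\tau_d}g=0$, and split $g$ by Lemma~\ref{lm:split}. Each $g_j$ has bounded density and the transversality property. It keeps all the periods of $g$ and gains the period $\tau_j\notin H$, so its periods span a strictly larger subspace. Repeat this with every summand that is not periodic. After at most $d$ rounds all summands are periodic.
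\end{proof}

\section{The periodic summands are unions of translated lattices}\label{sec:integers}

Averaging and subtracting may have produced negative or fractional values. These disappear once summands with commensurable lattices are merged.

\begin{lemma}\label{lm:integers}
Suppose that $f\colon\R^d\to\{0,1,2,\dots\}$ is a finite sum of periodic functions of bounded density. Then $f$ is a finite sum of indicator functions of translated lattices.
\end{lemma}

\begin{proof}
Take such a representation $f=f_1+\dots+f_r$ with $r$ minimal, and let $L_i$ be a lattice of periods of $f_i$. By bounded density,
\begin{equation}\label{eq:summable}
\sum_{x\in\R^d/L_i}|f_i(x)|<\infty\qquad(i=1,\dots,r).
\end{equation}
The rational spans $\Q L_i$ are distinct. Indeed, if $\Q L_i=\Q L_j$ with $i\neq j$, then $L_i\cap L_j$ is a lattice of periods of $f_i+f_j$, and $r$ is not minimal.

Fix $i$. All the spans have dimension $d$ over $\Q$, so $\Q L_i\cap\Q L_j$ is a proper subspace of $\Q L_i$ for $j\ne i$. A vector space over $\Q$ is not a finite union of proper subspaces. After clearing denominators, we therefore find $a\in L_i$ with $a\notin\Q L_j$ for all $j\ne i$.

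Let $x\in\R^d$. For $j\neq i$, the points $x+na$, $n=1,2,\dots$, are distinct modulo $L_j$, so $f_j(x+na)\to0$ by \eqref{eq:summable}. Since $f_i(x+na)=f_i(x)$, we obtain
\[
f_i(x)=\lim_{n\to\infty}f(x+na).
\]
Thus $f_i(x)$ is a nonnegative integer. By \eqref{eq:summable} again, $f_i$ is nonzero on only finitely many cosets of $L_i$. It is therefore a finite sum of indicator functions of such cosets, with repetitions allowed.
\end{proof}

\begin{theorem}\label{th:zonotope}
Suppose that a zonotope $P$ $k$-tiles $\R^d$ with $\Lambda$, and that its generators do not lie in the union of two hyperplanes. Then $\Lambda$ is a finite union of translated lattices.
\end{theorem}

\begin{proof}
The multiplicity function $f$ has bounded density by \S\ref{sec:prelim}, and the transversality property by Theorem~\ref{th:transversal}. Apply Corollary~\ref{cor:periodic} and then Lemma~\ref{lm:integers}.
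\end{proof}

\begin{proof}[Proof of the Main Theorem]
By the theorem of Gravin, Robins and Shiryaev, $P$ is a zonotope. Since it is not two-flat, its generators do not lie in the union of two planes, and Theorem~\ref{th:zonotope} applies with $d=3$.
\end{proof}

\begin{remark}
The case $d=2$ of Theorem~\ref{th:zonotope} is the theorem of Kolountzakis stated in the introduction. In any dimension, Corollary~\ref{cor:periodic} produces at most $d^d$ summands. Hence in the Main Theorem $\Lambda$ is a union of translates of at most $27$ different lattices, whatever $P$ and $k$ may be.
\end{remark}

\end{document}
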